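\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Kb}{\bar{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ah}{\hat{A}}
\newcommand{\Bh}{\hat{B}}
\newcommand{\hdr}{H^1_{\textup{dR}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Coleman-Gross heights and $p$-adic sigma functions]{Coleman-Gross heights and $p$-adic sigma functions in any genus and any reduction}
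\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the local Coleman-Gross height of a curve of any genus as a double Coleman integral and, at every finite place, in terms of the Mazur-Tate local height on the Jacobian. Above $p$ the height is, near the origin, the logarithm of a sigma function. We give an exact criterion for how far this extends, for every abelian variety and every splitting of the Hodge filtration. It extends to the whole residue disc only for ordinary reduction and the unit root splitting.

Some splitting always gives a radius of convergence of at least $p^{-p/(p^2-1)}$, and this is optimal for every non-ordinary semistable abelian variety over a field of ramification index less than $p-1$. For elliptic curves over any $p$-adic field we find the radius in closed form, in terms of the Hasse invariant.
\end{abstract}
\maketitle

\section{Introduction}
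\label{sec:intro}

Fix a prime $p$ and a curve $C$ of genus $g\ge1$ over a number field, with Jacobian $J$. This paper concerns the local terms of the $p$-adic height on $J$, and the extent to which the terms above $p$ are given by a sigma function.

Coleman and Gross~\cite{CG89} obtain the term above $p$ by integrating differentials of the third kind. It depends on a subspace $W\subset\hdr(C)$ complementary to the holomorphic forms. Mazur and Tate~\cite{MT83} use splittings of the Poincar\'e biextension. At an ordinary prime there is a canonical splitting, which for an elliptic curve is described by their integral power series $\sigma_p$~\cite{MT91}. Balakrishnan and Besser compared the two local terms for elliptic curves~\cite[Theorem~4.1 and Corollary~4.2]{BB15}. They showed that the local height $\tau(x)$ of $(x)-(0)$ is a double Coleman integral and that, for ordinary reduction and the unit root subspace, $\tau=-2\log\sigma_p$ on the whole residue disc of $0$.

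The double integral formula was extended to hyperelliptic curves of odd degree in~\cite{BBM16}, and related formulas for Nekov\'a\v{r}'s height appear in~\cite{BD18}. Sigma functions in genus $2$ were constructed by Blakestad~\cite{Bla18} and Bianchi~\cite{Bia23}. Bianchi, Kaya and M\"uller~\cite{BKM} identified the Coleman-Gross local height function with the Mazur-Tate one, which they call a N\'eron function, for curves of genus $2$ and odd degree. Kang~\cite{Kan26} treated hyperelliptic curves of odd degree and any genus, at the places where the character defining the height is unramified. For global heights, and for pairings of divisors with disjoint support, there are the comparisons of~\cite{Col91,Clz98,IW03,BMS}.

Here we drop the restrictions on the curve, on the reduction and on $W$. We first prove the double integral formula for every pointed curve (Theorem~\ref{double}), and the comparison with the N\'eron function for every pointed curve at every finite place (Theorem~\ref{neron}).

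Our main concern is the sigma function. It exists as a formal power series for every abelian variety and every $W$, and it computes the local height wherever it converges. For non-ordinary reduction, convergence in radius $p^{-1/(p-1)}$ is due to Bernardi~\cite{Ber81} in genus $1$ and to Bianchi~\cite{Bia23} in genus $2$. The radius $p^{-p/(p^2-1)}$ was found by Bannai, Kobayashi and Yasuda~\cite{BKY17} in their study of supersingular elliptic curves. Theorem~\ref{main} gives a necessary and sufficient condition for convergence, in any dimension, on each member of a natural family of subgroups exhausting the residue disc. It also shows that whether some $W$ gives convergence is decided by the Weil pairing. The statement of~\cite{BB15} about the whole residue disc holds in any dimension for ordinary reduction and the unit root subspace, and fails in every other case (Corollary~\ref{ordinary}). The positive half, which we deduce from a theorem of Iovita and Werner~\cite{IW03}, confirms the conjectures of~\cite{BKM} on the canonical splitting.

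We then make this explicit. Every semistable abelian variety has a sigma function with radius of convergence at least $p^{-p/(p^2-1)}$. If the ramification index is less than $p-1$, the best radius is $1$ for ordinary reduction and exactly $p^{-p/(p^2-1)}$ otherwise, whatever the dimension (Theorem~\ref{radius}). For an elliptic curve $E$ over any $p$-adic field we determine the radius for every $W$ (Theorem~\ref{elliptic}). If the Hasse invariant has valuation $\delta\in[0,1]$, the best radius is $p^{-\rho_E}$, where
\begin{equation}\label{rhoE}
  \rho_E=\inf_{m\in\mathbb{Z}_{\ge0}}\left(\frac{p^{1-m}}{p^2-1}+\frac{p^m-1}{p-1}\,\delta\right).
\end{equation}
For $\delta=0$ this is the integrality found by Mazur and Tate, and for $\delta\ge1/(p+1)$ it is the value in~\cite{BKY17}. To our knowledge the range in between is new. When $g\ge2$ and the ramification index is at least $p-1$, we have the criterion and the lower bound, but no closed formula for the radius.

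\section{The Coleman-Gross height as a splitting}
\label{sec:split}

In this section we bring the various local heights to a common form, using a construction of Zarhin~\cite{Zar90}. Let $K$ be a finite extension of $\Qp$, with valuation $v$ such that $v(p)=1$, and fix a branch of the logarithm. Points and subspaces are taken over $\Kb$. By Coleman integration we mean the theory of Vologodsky~\cite{Vol03,Bes05}, which allows any reduction. On a connected commutative algebraic group $\Gamma$ the integrals of the invariant forms give a homomorphism $\log:\Gamma(\Kb)\to\Lie\Gamma$.

Let $A/K$ be an abelian variety of dimension $g$ with dual $B$, and let $\PP$ be the Poincar\'e biextension of $A\times B$ by $\mathbb{G}_m$. If $\chi$ is a homomorphism on $\Kb^\ast$, a \emph{$\chi$-splitting} is a function $\ell$ on $\PP(\Kb)$ which is additive for both partial group laws and satisfies $\ell(\alpha e)=\chi(\alpha)+\ell(e)$. A $\log$-splitting is \emph{analytic} if it is given by a convergent power series near the origin.

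The part $\PP_b$ of $\PP$ above $A\times\{b\}$ is an extension of $A$ by $\mathbb{G}_m$. The universal vector extension $B^\natural$ of $B$ classifies pairs $(b,\theta)$, where $\theta$ is an invariant form on $\PP_b$ restricting to $dt/t$. It is an extension of $B$ by $\Omega^1(A)$, and its Lie algebra is $\hdr(A)$ with the Hodge filtration~\cite{MM74}.

\begin{definition}
Let $W\subset\hdr(A)$ be complementary to $\Omega^1(A)$. Let $\theta_W(b)$ be the unique lift of $b$ to $B^\natural$ whose logarithm lies in $W$. For $e\in\PP_b$ put $\ell_W(e)=\int_0^e\theta_W(b)$.
\end{definition}

\begin{proposition}\label{splittings}
The map $W\mapsto\ell_W$ is a bijection from complementary subspaces to analytic splittings. Changing $W$ adds to $\ell_W$ a function $\beta(\log a,\log b)$, and every bilinear form $\beta$ occurs. Moreover, $\ell_W$ is the canonical log function attached to $W$ in~\cite{BMS}, from which the N\'eron functions of~\cite{BKM} are built.
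\end{proposition}
\begin{proof}
The function $\ell_W$ is additive for the first law because $\theta_W(b)$ is invariant, and for the second because $\theta_W$ is a homomorphism. Let $s$ be an algebraic section of $\PP$ near the origin such that $s(0,y)$ is the neutral element of $\PP_y$. The closed form $s(\cdot,y)^\ast\theta_W(y)$ is analytic in $(x,y)$, so its formal primitive $f$ with $f(0,y)=0$ converges on a small polydisc. The function $\alpha s(x,y)\mapsto\log\alpha+f(x,y)$ is additive for the first law, and for each $y$ it equals $\ell_W$ when $x$ is close to $0$. As $p^nx\to0$, the two agree on the whole polydisc. Thus $\ell_W$ is analytic.

Changing $W$ adds to $\theta_W(b)$ an arbitrary linear function of $\log b$ with values in $\Omega^1(A)$, which gives the second assertion. The difference of two analytic splittings is bi-additive on $A\times B$. It is therefore bilinear in the logarithms near the origin, and so everywhere, since each point has multiples close to $0$. This gives the first assertion.

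By~\cite[Sections~4 and~6]{BMS}, the canonical log function $\ell$ is an analytic splitting with curvature $\sum\omega_i\otimes\eta_i'+\sum\omega_i'\otimes\eta_i$. Here the $\omega_i$, $\omega_i'$ and $\eta_i$ are bases of $\Omega^1(A)$, $\Omega^1(B)$ and $W$, and $\eta'_i\in\hdr(B)$. This means that on an affine neighborhood of the origin $d(\ell\circ s)-\sum\omega_i\int\eta_i'-\sum\omega_i'\int\eta_i$ is algebraic. Write $\ell=\ell_{W'}$. For $w\in\Lie B$, the form $d_x\partial_w(\ell\circ s)(x,0)$ on an open subset of $A$ has class $\sum\omega_i'(w)\eta_i\in W$. It is also the derivative along $w$ of $s(\cdot,y)^\ast\theta_{W'}(y)$, so it represents the lift of $w$ to $W'$. Restriction to an open subset is injective on $\hdr$, hence $W'=W$.
\end{proof}

Now let $C$ be a smooth complete curve of genus $g\ge1$ over a local field $K$, with Jacobian $J$. There are two kinds of local height pairing $h$ on divisors of degree $0$ with disjoint support~\cite{CG89}.
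\begin{itemize}
\item In the \emph{ramified case} $K$ is as above, $\chi=\log$, and $h(D_1,D_2)=\int_{D_2}\omega_{D_1}$. Here $\omega_D$ is the differential of the third kind with residue divisor $D$ such that $\Psi(\omega_D)\in W$. The map $\Psi$ is the logarithm of $J^\natural$, viewed as the group of differentials of the third kind modulo logarithmic ones~\cite[Section~2]{CG89}. We put $\ell=\ell_W$.
\item In the \emph{unramified case} $K$ has any residue characteristic, $\chi=\ord_K$, and $h$ is the intersection pairing. We let $\ell$ be the canonical $\chi$-splitting of~\cite{MT83}, which takes rational values with bounded denominators on $\PP(K)$.
\end{itemize}
The terms of the global height are obtained from these by applying a linear map to $\Qp$. To allow a common support one chooses a tangent vector $t_x$ at each point $x$, and a local parameter $z_x$ which is \emph{normalized}, meaning that $dz_x(t_x)=1$. For a function $\phi$ put $\phi[x]=(\phi/z_x^{\ord_x\phi})(x)$, and extend this multiplicatively to divisors. The pairing is extended in~\cite{Gro86,BB15} by the rule
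\begin{equation}\label{move}
  h(D_1+(\phi),D_2)=h(D_1,D_2)+\chi(\phi[D_2]).
\end{equation}

We identify $J$ with its dual so that $\PP$ is the Deligne pairing~\cite{MB85}. For $D_2=\sum n_x(x)$, its fiber above $([D_2],[D_1])$ consists of the nonzero elements of $\bigotimes_x\OO(D_1)|_x^{\otimes n_x}$. It contains the element
\[
  \langle D_1,D_2\rangle=\bigotimes_x\bigl(z_x^{-\ord_xD_1}\cdot1_{D_1}\bigr)(x)^{\otimes n_x},
\]
where $1_{D_1}$ is the canonical rational section of $\OO(D_1)$.

\begin{proposition}\label{cgsplit}
In both cases $h(D_1,D_2)=\ell(\langle D_1,D_2\rangle)$.
\end{proposition}
\begin{proof}
Both sides satisfy~\eqref{move}, so we may take the supports to be disjoint. In the ramified case, fix a point $x_1$ outside the support of $D_1$ and put $j(x)=\langle D_1,(x)-(x_1)\rangle$. Pullback by $j$ identifies the two descriptions of the fiber of $J^\natural$ above $[D_1]$. Hence $\omega_{D_1}=j^\ast\theta_W([D_1])$, and the claim is the functoriality of the integral. In the unramified case, enlarge $K$ so that the divisors are supported on $C(K)$. For fixed $D_2$ the difference of the two sides is a homomorphism $J(K)\to\Q$ with bounded denominators. It vanishes, because $J(K)$ has a subgroup of finite index which is divisible by every prime other than the residue characteristic.
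\end{proof}

\section{The local height in any genus}
\label{sec:genus}

In this section we compute $h(D,D)$, first as a double integral and then on the Jacobian. Fix a point $x_0\in C$ with a tangent vector $t_0$ and a normalized parameter $z$. Put $Y=C-x_0$, and fix a basis $\omega_1,\dots,\omega_g$ of $\Omega^1(C)$.

Consider first the ramified case, with $W$ isotropic as in~\cite{BB15}. Let $\tau(x,t)=h((x)-(x_0),(x)-(x_0))$, computed with the tangent vector $t$ at $x$. We use three facts from~\cite[Section~3]{BB15}.
\begin{itemize}
\item The function $\Phi(x,y)=h((y)-(x_0),(x)-(x_0))$ is $G(x,y)-G(x,x_0)-G(y,x_0)$ up to a constant. Here the Green function $G$ is symmetric and locally analytic off the diagonal, and $G(x,y)-\log(w(x)-w(y))$ is analytic near the diagonal for any local coordinate $w$.
\item The function $\tau$ is a Coleman function on the space of nonzero tangent vectors to $Y$.
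\item Along a vector field with value $t_0$ at $x_0$, the constant term of $\tau$ with respect to $z$ is $0$.
\end{itemize}
It remains to find $d\tau$, which was done in~\cite{BB15} only for $g=1$. Choose $\eta_i\in\Omega^1(Y)$ representing the basis of $W$ dual to the $\omega_i$, so that $\Res_{x_0}(\omega_j\int\eta_i)=\delta_{ij}$. Let $F_i=\int\eta_i$ have constant term $0$ with respect to $z$.

\begin{theorem}\label{double}
There is a unique algebraic family $(\kappa_y)_{y\in Y}$ of differentials of the third kind with residue divisor $(y)-(x_0)$ such that, for each $x\in Y$, the expression $\kappa_y(x)-\sum F_i(y)\omega_i(x)$ vanishes at $y=x_0$. Writing tangent vectors as $a\,\partial/\partial w$, define the algebraic form
\[
  \xi=\frac{da}{a}+2\left[\kappa_y(x)-\frac{dw(x)}{w(x)-w(y)}\right]_{y=x}.
\]
Then $\tau$ is the Coleman integral with constant term $0$ given by
\[
  \tau=\int\xi-2\sum_{i=1}^g\int\left(\omega_i\times\int\eta_i\right).
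\]
\end{theorem}
The condition on $\kappa_y$ involves only the polar parts of the $F_i$, so $\xi$ is found by linear algebra.
\begin{proof}
Two such families differ by $\sum g_i(y)\omega_i$, where the $g_i\in\OO(Y)$ vanish at $x_0$, so they are equal. As $Y$ is affine, there is some algebraic family $\kappa'_y$ with the required residues. It defines a morphism $Y\to J^\natural$. Write $\Psi(\kappa_y')\equiv\sum F_i'(y)\omega_i$ modulo $W$. Then $F_i'$ is a Coleman integral of the pullback $\eta_i'\in\Omega^1(Y)$ of an invariant form, and
\begin{equation}\label{dphi}
  d_x\Phi=\omega_{(y)-(x_0)}=\kappa'_y-\sum F_i'(y)\omega_i.
\end{equation}
The left side is $d_xG(x,y)-d_xG(x,x_0)$, so it vanishes at $y=x_0$.

We claim that $[\eta_i']=[\eta_i]$. The form $d_yd_x\Phi=d_y\kappa'_y(x)-\sum\omega_i(x)\eta_i'(y)$ is symmetric in $x$ and $y$. As a form in $x$, its class is the derivative in $y$ of $\Psi(\omega_{(y)-(x_0)})$, which lies in $W$. As a form in $y$, its class is $-\sum\omega_i(x)[\eta_i']$. Hence $[\eta_i']\in W$. Next, fix $x$ and consider $\kappa'_y(x)\omega_j(y)$ as a form in $y$. It has residue $-\omega_j(x)$ at $y=x$. At its only other pole $x_0$ the residue is $\sum_i\omega_i(x)\Res_{x_0}(F_i'\omega_j)$, by~\eqref{dphi}. So $\Res_{x_0}(F_i'\omega_j)=\delta_{ij}$, which proves the claim.

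It follows that $F_i-F_i'\in\OO(Y)$, and $\kappa_y=\kappa_y'+\sum(F_i-F_i')(y)\omega_i$ is the required family. It satisfies $d_x\Phi=\kappa_y-\sum F_i(y)\omega_i$. The function $u(x,y)=\Phi(x,y)-\log(w(x)-w(y))$ is symmetric, and $\tau(x,a\,\partial/\partial w)=u(x,x)+\log a$. Therefore $d\tau=da/a+2\,d_xu|_{y=x}=\xi-2\sum F_i\omega_i$.
\end{proof}

We now allow both cases, and any $W$. Let $\Theta\subset J$ be the divisor of classes $[D-(g-1)(x_0)]$ with $D$ effective, and let $X=\Theta+[-1]^\ast\Theta$. The restriction of $\PP$ to the diagonal is $\OO(-X)$~\cite{MB85}, so it has a rational section $s_X$ with divisor $-X$, unique up to a scalar. The \emph{N\'eron function} of $X$ is
\[
  \lambda(a)=\ell(s_X(a)),\qquad a\in J-X.
\]
Over a number field these functions are the local terms of the Mazur-Tate height.

Every $a\in J-X$ is the class of a unique divisor $D=\sum m_j(x_j)-g(x_0)$ with distinct $x_j\in Y$ and $m_j\ge1$. Let $\varphi_1,\dots,\varphi_g$ be a basis of $H^0(C,\OO((2g-1)x_0))$. Let $\det_D(\varphi)$ be the determinant whose $i$th row lists, for each $j$, the first $m_j$ Taylor coefficients of $\varphi_i$ in $z_{x_j}$. Define $\det_D(\omega)$ in the same way from $\omega_i/dz_{x_j}$.

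\begin{theorem}\label{neron}
The section $s_X$ can be scaled so that, for all $a\in J-X$ and all tangent vectors at the $x_j$,
\[
  h(D,D)=\lambda(a)+\chi\bigl({\det}_D(\omega)\,{\det}_D(\varphi)\bigr).
\]
The scaled section is defined over any field of definition of $C,x_0,t_0,\omega_i,\varphi_i$. In particular, over a number field the same section serves at all places.
\end{theorem}
\begin{proof}
By Proposition~\ref{cgsplit} it suffices to prove the algebraic identity
\begin{equation}\label{symbol}
  \langle D,D\rangle=\pm{\det}_D(\omega)\,{\det}_D(\varphi)\,s_X(a).
\end{equation}
Let $\alpha:C^g\to J$ send $(y_k)$ to the class of $D'=\sum(y_k)-g(x_0)$. Let $\Delta=\sum_{k<l}\{y_k=y_l\}$ and $Z=\sum_k\{y_k=x_0\}$. Take the tangent vectors at the $y_k$ from a rational vector field $t$, and let $T$ be the sum of the $g$ pullbacks of $\dv(t)$. By its definition, $\langle D',D'\rangle$ is a rational section of $\alpha^\ast\OO(-X)$ with divisor $T+2\Delta-2gZ$.

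We recall a classical fact, compare~\cite{Fal84,MB85,Kan26}. Let $L$ be a line bundle of degree $2g-1$ and $l_1,\dots,l_g$ a basis of $H^0(L)$. Then the divisor of $\det(l_i(y_k))$ is $\Delta$ plus the pullback of the theta divisor of $\operatorname{Pic}^{g-1}$ under $(y_k)\mapsto L(-\sum y_k)$. Indeed, that pullback is cut out by the determinant of $H^0(L)\to H^0(L|_{\sum y_k})$, and the further map to $\bigoplus L|_{y_k}$ contributes a Vandermonde determinant. Apply this to $\Omega^1_C(x_0)$, using Serre duality, and to $\OO((2g-1)x_0)$. We get
\begin{align*}
  \dv\det\bigl(\omega_i(t)(y_k)\bigr)&=T+\Delta-Z+\alpha^\ast\Theta,\\
  \dv\det\bigl(\varphi_i(y_k)\bigr)&=\Delta-(2g-1)Z+\alpha^\ast[-1]^\ast\Theta.
\end{align*}
So the two sides of~\eqref{symbol} for $D'$ have the same divisor, and we can scale $s_X$ to make them equal. The scaling does not depend on $t$, as both sides are linear in each tangent vector. This proves~\eqref{symbol} when all $m_j=1$.

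In general, choose a rational function $w$ such that $w-w(x_j)$ is a normalized parameter at every $x_j$, and take $t=\partial/\partial w$. Let $D'$ tend to $D$, and let $\Pi$ be the product of $w(y_k)-w(y_l)$ over the pairs $k<l$ having the same limit. Near $x_j$, the product of the $w-w(y_k)$ with $y_k\to x_j$ is an equation for $D'$, and it tends to $(w-w(x_j))^{m_j}$. Hence $\langle D',D'\rangle/\Pi^2$ tends to $\pm\langle D,D\rangle$. Each determinant for $D'$, divided by $\Pi$, tends up to sign to the one for $D$. This gives~\eqref{symbol}.
\end{proof}

\section{The local height and the sigma function}
\label{sec:sigma}

In this section we find where the local height above $p$ is the logarithm of an analytic function. We return to an abelian variety $A$ over a finite extension $K$ of $\Qp$, and from now on we assume that it has semistable reduction. This can always be arranged by enlarging $K$. Put $r_p=p^{-1/(p-1)}$.

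Let $\Ah$ and $\Bh$ be the formal groups of the N\'eron models. They have finite height. We use the same symbols for the residue discs of $0$, which are open unit polydiscs with parameters $x=(x_1,\dots,x_g)$ and $y=(y_1,\dots,y_g)$. Sums and multiples of points refer to the group law. A power series is \emph{integral} if its coefficients are, and it is an \emph{integral unit} if in addition its constant term is $1$. An analytic function on an open unit polydisc, with no zeros and with value $1$ at the origin, is an integral unit.

The biextension $\PP$ extends to the identity components of the N\'eron models~\cite[VIII, Section~7]{SGA7}. Choose an integral section $s$ of it over $\Ah\times\Bh$ which is the neutral section on both axes.

\begin{definition}
Put $f=\ell_W\circ s$. The \emph{sigma function} attached to $W$ is the formal power series $\Sigma_W(x,y)=\exp f(x,y)$.
\end{definition}

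Another choice of $s$ multiplies $\Sigma_W$ by an integral unit. The two group laws of $\PP$, written in terms of $s$, give integral units $\gamma$, $u_n$ and $u_n'$, independent of $W$, such that
\begin{gather}
  f(x,y)+f(x',y)=f(x+x',y)+\log\gamma(x,x',y),\label{add}\\
  p^nf(x,y)=f(p^nx,y)+\log u_n(x,y)=f(x,p^ny)+\log u_n'(x,y).\label{mult}
\end{gather}
Since $f$ is analytic near the origin, \eqref{mult} shows that it is analytic on all of $\Ah\times\Bh$. It vanishes on the axes. The integral unit $e_n=u_n/u_n'$ satisfies
\begin{equation}\label{weil}
  \log e_n(x,y)=f(x,p^ny)-f(p^nx,y),
\end{equation}
and its restriction to $\Ah[p^n]\times\Bh[p^n]$ is the Weil pairing, up to a sign convention~\cite[VIII, Section~2]{SGA7}.

Define the zeta functions $\zeta(y)=d_xf(0,y)\in\Omega^1(A)$ and $\zeta'(x)=d_yf(x,0)\in\Omega^1(B)$. We denote the pairing of tangent vectors and forms by a dot. Each statement below has a mirror image, with the same proof, in which $x$ and $y$ are interchanged.

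\begin{lemma}\label{zeta}
The series $\zeta(py)-p\zeta(y)$ is integral. The series $R=f-\log x\cdot\zeta(y)$ does not depend on $W$, and its derivatives $\partial R/\partial x_i$ are integral. In particular, $R$ is bounded on $U\times\Bh$ for every affinoid $U\subset\Ah$.
\end{lemma}
\begin{proof}
Differentiate~\eqref{mult} in $x$ at $x=0$, and~\eqref{add} in $x'$ at $x'=0$. The second computation shows that the invariant derivatives of $R$ in $x$ are integral and independent of $W$. As $R(0,y)=0$, a term of $R$ of degree $k$ in $x$ has a coefficient of absolute value at most $k$, and the bound follows.
\end{proof}

A \emph{lattice} $\Lambda\subset\Lie A$ is the closed unit polydisc with respect to some basis over $\Kb$. Let $\Ah_\Lambda$ be the identity component of the preimage of $\Lambda$ under $\log:\Ah\to\Lie A$. For large $k$ it is also the identity component of the preimage of $\exp(p^k\Lambda)$ under the finite \'etale map $p^k$. So it is a connected affinoid subgroup, and the homomorphisms
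\[
  \log:\Ah_\Lambda\to\Lambda,\qquad p:\Ah_{p^{-1}\Lambda}\to\Ah_\Lambda
\]
are finite, \'etale and surjective. These subgroups exhaust $\Ah$. If $g=1$, every closed disc $\DD$ about $0$ is one of them: $\DD$ is finite over $\Lambda=\log\DD$, hence open and closed in $\Ah_\Lambda$.

We say that a power series \emph{converges} on a connected affinoid neighborhood of $0$ if it is the expansion of an analytic function there. For a polydisc this has the usual meaning. If $F$ is analytic and $\exp F$ converges, then it has no zeros, because $d\exp F=\exp F\,dF$. Its logarithm is then $F$ everywhere, because its $p^k$th power is $\exp(p^kF)$ for large $k$.

\begin{lemma}\label{explemma}
Let $V\subset\Bh$ be a connected affinoid neighborhood of $0$ and let $\phi:V\to\Omega^1(A)$ be analytic with $\phi(0)=0$. Then $\exp(\log x\cdot\phi(y))$ converges on $\Ah_\Lambda\times V$ if and only if $|u\cdot\phi(y)|<r_p$ for all $u\in\Lambda$ and $y\in V$.
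\end{lemma}
\begin{proof}
The condition is sufficient by the maximum principle. Conversely, suppose the series converges to a function $S$. If $x'\in\Ah_\Lambda$ is a torsion point, then $S(x+x',y)/S(x,y)$ has differential $0$, so it is constant. The constant is $1$ because $S(x,0)=1$. Thus $S$ descends to $\Lambda\times V$. For fixed $u$ and $y$, the function $t\mapsto S(tu,y)$ is analytic on the closed unit disc, with expansion $\exp(t\,u\cdot\phi(y))$. This forces $|u\cdot\phi(y)|<r_p$.
\end{proof}

Fix lattices $\Lambda\subset\Lie A$ and $\Lambda'\subset\Lie B$. Put $U_n=\Ah_{p^{-n}\Lambda}$ and $V_n=\Bh_{p^{-n}\Lambda'}$, and define
\[
  N_n=\sup_{u\in\Lambda,\ y\in V_n}|p^nu\cdot\zeta(y)|,\qquad
  M_n=\sup_{U_n\times V_n}|p^n\log e_n|.
\]
Limits of $p^n\zeta$ along $p^n$-division points are familiar from the construction of $p$-adic periods by Coleman~\cite{Col84} and Colmez~\cite{Clz92}, and~\eqref{legendre} below is a version of the Legendre relation for such periods.

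\begin{theorem}\label{main}
The limits $N_W(\Lambda,\Lambda')=\lim N_n$ and $M(\Lambda,\Lambda')=\lim M_n$ exist, and the following hold.
\begin{enumerate}
\item\label{one} $\Sigma_W$ converges on $\Ah_\Lambda\times\Bh_{\Lambda'}$ if and only if $N_W(\Lambda,\Lambda')<p^{-1/(p-1)}$.
\item\label{two} There is a $W$ for which it converges there if and only if $M(\Lambda,\Lambda')<p^{-1/(p-1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\epsilon_0$ be a bound for the coordinates of the elements of $\Lambda$ and $\Lambda'$, for $R$ on $U_0\times\Bh$, and for its mirror image on $\Ah\times V_0$. It does not depend on $W$. Put $\epsilon_n=p^{-n}\epsilon_0$, and write $\equiv_n$ for equality up to an error of absolute value at most $\epsilon_n$. By Lemma~\ref{zeta} and~\eqref{weil},
\begin{align}
  p^{n+1}u\cdot\zeta(y)&\equiv_np^nu\cdot\zeta(py)&&\text{on }\Lambda\times V_{n+1},\label{step}\\
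  p^n\log e_n(x,y)&\equiv_n\log(p^ny)\cdot p^n\zeta'(x)-\log(p^nx)\cdot p^n\zeta(y)&&\text{on }U_n\times V_n.\label{legendre}
\end{align}
These, with the mirror image of~\eqref{step}, give $p^{n+1}\log e_{n+1}(x,y)\equiv_np^n\log e_n(px,py)$ on $U_{n+1}\times V_{n+1}$. Multiplication by $p$ maps $U_{n+1}$ onto $U_n$ and $V_{n+1}$ onto $V_n$. Hence $\max(N_m,\epsilon_n)$ and $\max(M_m,\epsilon_n)$ are independent of $m\ge n$. So the limits exist, and
\begin{equation}\label{finite}
  \max(N_W,\epsilon_n)=\max(N_n,\epsilon_n),\qquad\max(M,\epsilon_n)=\max(M_n,\epsilon_n).
\end{equation}

Fix $n$ with $\epsilon_n<r_p$. By~\eqref{mult},
\[
  \Sigma_W(x,p^ny)=\exp\bigl(\log x\cdot p^n\zeta(y)\bigr)\,\exp(p^nR)\,(u_n')^{-1}.
\]
The last two factors are analytic units on $U_0\times V_n$. By Lemma~\ref{explemma}, $\Sigma_W(x,p^ny)$ converges there exactly when $N_n<r_p$, that is, when $N_W<r_p$. In that case it is invariant under translation of $y$ by the kernel of $p^n:V_n\to V_0$, since the ratio of a translate to the function has differential $0$ and equals $1$ at $x=0$. So it descends to $U_0\times V_0$. Conversely, convergence of $\Sigma_W$ on $U_0\times V_0$ implies that of its pullback. This proves~\eqref{one}.

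If $\Sigma_W$ converges, then~\eqref{one} and its mirror image show that both terms on the right of~\eqref{legendre} have norm less than $r_p$, so $M<r_p$. For the converse, choose $a_1,\dots,a_g\in U_n$ such that the $\log(p^na_i)$ form a basis of $\Lambda$. By Proposition~\ref{splittings}, changing $W$ adds to $\zeta'$ an arbitrary linear function of $\log x$. So we may choose $W$ with $\zeta'(a_i)=0$ for all $i$. Taking $x=a_i$ in~\eqref{legendre} gives $N_n\le\max(M_n,\epsilon_n)$. Thus for this $W$,
\begin{equation}\label{best}
  N_W\le\max(M,\epsilon_n),
\end{equation}
and~\eqref{two} follows from~\eqref{one}.
\end{proof}

By~\eqref{finite}, both conditions can be tested at any single $n$ with $\epsilon_n<r_p$. We turn to the whole residue disc. As in~\cite{MT83}, $A$ is called \emph{ordinary} if $\Ah$ has height $g$.

\begin{corollary}\label{ordinary}
The series $\Sigma_W$ converges on all of $\Ah\times\Bh$ if and only if $A$ is ordinary and $W$ is the unit root subspace. In this case $\Sigma_W$ is an integral unit and $\ell_W$ is the canonical splitting of Mazur and Tate.
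\end{corollary}
\begin{proof}
Suppose $A$ is ordinary. The formal biextension of $\Ah\times\Bh$ has a unique trivialization $s_0$, and the canonical splitting is the one vanishing on $s_0$~\cite[Sections~1 and~5]{MT83}. It is analytic, so it equals $\ell_{W_0}$ for a unique $W_0$, and $\Sigma_{W_0}=s/s_0$ is an integral unit. The main theorem of~\cite{IW03} states that the canonical splitting is the one induced by the unit root subspace through Zarhin's construction. So $W_0$ is that subspace.

Conversely, if $\Sigma_W$ converges everywhere, it has no zeros and is an integral unit. By~\eqref{weil}, $e_1=\Sigma_W(x,py)/\Sigma_W(px,y)$, so $\Ah[p]$ and $\Bh[p]$ are orthogonal for the perfect pairing on $A[p]\times B[p]$. Their heights, each at least $g$, therefore add up to at most $2g$, and $A$ is ordinary. By~\eqref{add} and its mirror image, $s/\Sigma_W$ trivializes the formal biextension. So it equals $s_0$, and $W=W_0$.
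\end{proof}

\begin{remark}
With Proposition~\ref{splittings}, this shows that the canonical splitting always comes from the N\'eron functions attached to a complementary subspace, and that this subspace is the unit root subspace. Both statements were conjectured in~\cite{BKM}. Theorem~\ref{neron} then compares the Coleman-Gross height with the canonical Mazur-Tate height, place by place, on every Jacobian which is ordinary above $p$.
\end{remark}

Now let $A=B=J$. Write $s(a,a)=\vartheta(a)s_X(a)$, so that $\vartheta$ is an equation for $X$ on the residue disc. The sigma function of the divisor $X$ is the power series $\sigma_X(a)=\vartheta(a)/\Sigma_W(a,a)$.

\begin{corollary}\label{onevar}
If $N_W(\Lambda,\Lambda)<r_p$, then $\sigma_X$ converges on $\Ah_\Lambda$ and, in the notation of Theorem~\ref{neron},
\[
  h(D,D)=-\log\sigma_X(a)+\log\bigl({\det}_D(\omega)\,{\det}_D(\varphi)\bigr)\qquad\text{for }a\in\Ah_\Lambda-X.
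\]
If $p$ is odd and $W$ is isotropic, then $\sigma_X$ converges on $\Ah_\Lambda$ only if $N_W(\Lambda,\Lambda)<r_p$.
\end{corollary}
\begin{proof}
The first part follows from $\lambda(a)=f(a,a)-\log\vartheta(a)$ and Theorems~\ref{neron} and~\ref{main}. Suppose that $\sigma_X$ converges on $\Ah_\Lambda$. Then $\Sigma_W(a,a)$ is meromorphic there with analytic logarithmic derivative, so it is an analytic unit. For isotropic $W$ the pairing $h$ is symmetric, so $\ell_W$ is invariant under the symmetry of $\PP$. Hence
\[
  f(a+b,a+b)-f(a,a)-f(b,b)-2f(a,b)
\]
is the logarithm of an integral unit, and $\Sigma_W^2$ converges on $\Ah_\Lambda\times\Ah_\Lambda$. So does $\Sigma_W^{p^k}$ for large $k$, and therefore so does $\Sigma_W$ if $p$ is odd.
\end{proof}

\section{The radius of convergence}
\label{sec:radius}

For $g\ge2$, a polydisc in the formal parameters need not have the form $\Ah_\Lambda$. In this section we study the \emph{radius of convergence} of $\Sigma_W$, by which we mean the largest $r\le1$ such that it converges when all $|x_i|,|y_j|<r$. It does not depend on the parameters or on $s$.

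\begin{theorem}\label{radius}
Let $A/K$ be a semistable abelian variety of any dimension.
\begin{enumerate}
\item\label{lower} For some $W$ defined over $K$, the radius of convergence of $\Sigma_W$ is at least $p^{-p/(p^2-1)}$.
\item\label{upper} If $A$ is not ordinary and the ramification index of $K/\Qp$ is less than $p-1$, then no $W$ over $\Kb$ gives a larger radius.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\rho_0=p/(p^2-1)$ and $\rho_1=p\rho_0-1=1/(p^2-1)$. Then
\[
  \rho_0+\rho_1=\frac1{p-1},\qquad\rho_0-\rho_1=\frac1{p+1}.
\]
Give a term $\alpha x^Iy^{I'}$ the \emph{weight} $v(\alpha)+(|I|+|I'|)\rho_0$. Write $x^{(q)}=(x_1^q,\dots,x_g^q)$. We choose $p$-typical parameters~\cite[Section~16.4]{Haz78}, so that
\[
  \log x=x+\tfrac1pSx^{(p)}+\cdots,\qquad\log y=y+\tfrac1pTy^{(p)}+\cdots
\]
with integral matrices $S$ and $T$. The omitted terms are integral matrices applied to $x^{(p^m)}/p^m$ or $y^{(p^m)}/p^m$ with $m\ge2$. They have weight at least $p^2\rho_0-2=\rho_0+p-2$.

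By Proposition~\ref{splittings} there is a subspace, defined over $K$, whose function $f_0$ has no bilinear term. For this subspace $\zeta'$ has no linear term, so the mirror image of Lemma~\ref{zeta} shows that $d\zeta$ is integral. By the lemma itself, all $\partial^2f_0/\partial x_i\partial y_j$ are then integral. So the coefficient of $x^Iy^{I'}$ in $f_0$ has valuation at least $-v(I)-v(I')$, where $v(I)=\min_iv(I_i)$. The number $|I|\rho_0-v(I)$ equals $\rho_0$ for $x^I=x_i$ and $\rho_1$ for $x^I=x_i^p$. For every other $I\neq0$ it is at least $\rho_0$, strictly so if $p$ is odd. Hence
\begin{equation}\label{fzero}
  f_0=\tfrac1p\,x^{(p)}\cdot Q_{10}y+\tfrac1p\,x\cdot Q_{01}y^{(p)}+\tfrac1{p^2}\,x^{(p)}\cdot Q_{11}y^{(p)}+\cdots
\end{equation}
with integral matrices $Q_{10},Q_{01},Q_{11}$, where the omitted terms have weight at least $1/(p-1)$, strictly so if $p$ is odd. Applying Lemma~\ref{zeta} and its mirror image to the coefficients of $x_i^py_j^p$, we find
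\begin{equation}\label{cong}
  Q_{11}\equiv S^{t}Q_{01}\equiv Q_{10}T\pmod p.
\end{equation}
A general $W$ has $f=f_0+\log x\cdot\beta\log y$ for a matrix $\beta$. The valuation of a matrix will mean the least valuation of its entries.

For~\eqref{lower}, we claim that there is a $\beta$ over $K$ such that $S^t\beta$ and $\beta T$ are integral and
\[
  v(\beta)\ge-\frac1{p+1},\qquad v(Q_{11}+S^t\beta T)\ge\frac1{p+1}.
\]
This is a statement about integral matrices satisfying~\eqref{cong}, so by the Smith normal form we may assume that $S$ and $T$ are diagonal, with entries $S_i$ and $T_j$. Put $\nu_{ij}=\max(v(S_i),v(T_j))$. By~\eqref{cong}, the entry $(Q_{11})_{ij}$ has valuation at least $\min(1,\nu_{ij})$. So we can take $\beta_{ij}=0$ if $\nu_{ij}\ge1/(p+1)$, and $\beta_{ij}=-(Q_{11})_{ij}/(S_iT_j)$ otherwise. With this $\beta$, every term of $f$ has weight at least $1/(p-1)$, because
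\[
  2\rho_0-\frac1{p+1}=\rho_0+\rho_1=2\rho_1+\frac1{p+1}.
\]
Thus $|f|<r_p$ on every closed polydisc of radius less than $p^{-\rho_0}$, and $\exp f$ converges there.

For~\eqref{upper}, note that $p$ is odd. Suppose that $\exp f$ converges on the closed polydisc of radius $p^{-\rho_0}$. For rational $\rho>1/(p-1)$, the logarithm is an isometry on the polydisc of radius $p^{-\rho}$, and $\exp f_0$ converges there because $|I|\rho-v(I)\ge\rho$. Lemma~\ref{explemma} gives $v(\beta)+2\rho>1/(p-1)$. Hence $v(\beta)\ge-1/(p-1)$.

Let $Q$ be the sum of the terms of $f$ in $x_iy_j$, $x_i^py_j$, $x_iy_j^p$ and $x_i^py_j^p$. The other terms of $\log x\cdot\beta\log y$ have weight at least $-1/(p-1)+\rho_1+\rho_0+p-2\ge1$. With~\eqref{fzero}, this shows that $\exp(f-Q)$ converges on our closed polydisc, and so $\exp Q$ does too. The terms of $\exp Q$ of bidegree $(k,pk)$, $k\ge0$, form the series
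\[
  \exp\bigl(\tfrac1p\,x\cdot(Q_{01}+\beta T)y^{(p)}\bigr),
\]
which therefore converges as well. Since $x_iy_j^p/p$ has weight exactly $1/(p-1)$, restriction to pairs of coordinates gives $v(Q_{01}+\beta T)>0$.

Modulo the maximal ideal and terms of degree greater than $p$, we have
\begin{equation}\label{modp}
  [p]y\equiv Ty^{(p)},\qquad d_xe_1(0,y)\equiv-Q_{01}y^{(p)}.
\end{equation}
The first congruence comes from $\log([p]y)=p\log y$. The second comes from $d_xe_1(0,y)=\zeta([p]y)-p\zeta(y)$, computed with $f_0$, for which $\zeta$ has no linear term. As $A$ is not ordinary, neither is $B$, so the reduction of $T$ is singular. Choose a primitive vector $w\in\OO_K^g$ with $v(Tw)>0$. The hypothesis on $K$ gives $v(Tw)>1/(p-1)$. So $v(\beta Tw)>0$, and hence $v(Q_{01}w)>0$.

This is impossible. On the special fiber, $e_1$ restricts on $\Ah[p]\times\Bh[p]$ to the pullback of the Weil pairing of the abelian quotients, which are dual to each other~\cite[IX, Section~5]{SGA7}. So the annihilator in $\Bh[p]$ of the Frobenius kernel of $\Ah$ is the Frobenius kernel of $\Bh$. A character of a Frobenius kernel is trivial exactly when its differential is. It follows that the reductions of the entries of $[p]y$ and $d_xe_1(0,y)$ generate the ideal $(y_1^p,\dots,y_g^p)$. By~\eqref{modp}, the reductions of $T$ and $Q_{01}$ therefore have no nonzero common kernel vector.
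\end{proof}

\section{The sigma function for elliptic curves}
\label{sec:elliptic}

In this section we evaluate the criterion of Theorem~\ref{main} for a semistable elliptic curve $E/K$, with no condition on the ramification of $K$. Fix a minimal Weierstrass equation, with coordinates $x,y$, invariant differential $\omega$ and parameter $t=-x/y$. The complementary subspaces are the lines $W_c$ spanned by $(x+c)\omega$ for $c\in\Kb$. Let $\sigma_c=t+\cdots$ be the odd formal solution of
\[
  x+c=-\frac{d}{\omega}\left(\frac1{\sigma_c}\frac{d\sigma_c}{\omega}\right).
\]
Take all tangent vectors dual to $\omega$. By~\cite[Theorem~4.1]{BB15} we have $\tau=-2\log\sigma_c$ near $0$, since both sides are even, have constant term $0$ and satisfy the same differential equation. Thus $\sigma_X$ is a constant multiple of $\sigma_c^2$.

To describe $\Sigma_c=\Sigma_{W_c}$, let $e$ be a rational section of $\PP$ with divisor $\{a=0\}+\{b=0\}-\{a+b=0\}$. The group laws and the symmetry of $\PP$ identify $s_X(a+b)/(s_X(a)s_X(b))$ with a constant multiple of $e^2$, as the divisors agree. So $2\ell_{W_c}(e)=\tau(a+b)-\tau(a)-\tau(b)$ up to a constant. Hence, up to an integral unit independent of $c$,
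\begin{equation}\label{twovar}
  \Sigma_c(a,b)=\frac{\sigma_c(a)\sigma_c(b)}{\sigma_c(a+b)}\cdot\frac{t(a+b)}{t(a)t(b)}.
\end{equation}

Let $\delta$ be the minimum of $1$ and the valuation of the coefficient of $t^p$ in $[p](t)$. This coefficient lifts the Hasse invariant, and $\delta=0$ exactly when $E$ is ordinary, which includes multiplicative reduction. For rational $\rho>0$ let $\DD(\rho)$ be the disc $v(t)\ge\rho$. Modulo $p$ the series $[p](t)$ is a series in $t^p$, and modulo $p$ and the Hasse invariant it is a series in $t^{p^2}$. If $\delta>0$, the coefficient of $t^{p^2}$ is a unit. So $[p]$ maps $\DD(\rho)$ onto $\DD(\psi(\rho))$, and $\log$ maps it onto the disc of radius $p^{-L(\rho)}$, where
\[
  \psi(\rho)=\min(1+\rho,\ \delta+p\rho,\ p^2\rho),\qquad L(\rho)=\lim_{n\to\infty}(\psi^n(\rho)-n).
\]

\begin{lemma}\label{order}
If $\delta>0$ and $n\ge1$, then the reduction of the power series $e_n-1$ modulo the maximal ideal has order $p^n+p^{n-1}$.
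\end{lemma}
\begin{proof}
On the special fiber let $E_i$ be the subgroup defined by $t^{p^i}=0$. It is the only subgroup scheme of order $p^i$, and $E_{2n}=E[p^n]$. Since the Weil pairing is perfect, for $i,j\le 2n$ the series $e_n$ is trivial on $E_i\times E_j$ exactly when $i+j\le2n$.

On $E_{2n}\times E_{2n}$, the lowest homogeneous part of $e_n-1$ is bi-additive, so it is a combination of monomials $t_1^{p^i}t_2^{p^j}$. Such a monomial survives on $E_{i+1}\times E_{j+1}$. Hence $i+j\ge2n-1$, and its degree is at least $p^n+p^{n-1}$. On $E_{n+1}\times E_n$ the pairing is not trivial, and its lowest part is again bi-additive. This gives a monomial with $i\le n$ and $j\le n-1$, of degree at most $p^n+p^{n-1}$. As $p^n+p^{n-1}<p^{2n}$, the order is not affected by the restriction to $E_{2n}\times E_{2n}$.
\end{proof}

\begin{theorem}\label{elliptic}
Define $\rho_E$ by~\eqref{rhoE}. There is a $c_0\in K$ such that, for all $c\in\Kb$ and all rational $\rho>0$, the series $\Sigma_c$ converges on $\DD(\rho)\times\DD(\rho)$ if and only if
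\[
  \rho>\rho_E\qquad\text{and}\qquad v(c-c_0)+2L(\rho)>\frac1{p-1}.
\]
For odd $p$ this is also equivalent to the convergence of $\sigma_c$ on $\DD(\rho)$, and then $\tau=-2\log\sigma_c$ on $\DD(\rho)-0$.
\end{theorem}
\begin{proof}
We first show that no $\Sigma_c$ converges on $\DD(\rho)^2$ if $\rho\le\rho_E$, and that some $\Sigma_{c_0}$ with $c_0\in K$ converges for all $\rho>\rho_E$. For $\delta=0$ this is Corollary~\ref{ordinary}, so let $\delta>0$.

Apply Theorem~\ref{main} with $\Lambda=\Lambda'=\log\DD(\rho)$, so that $U_n=V_n=\DD(\psi^{-n}(\rho))$. Since $\psi(r)=p^2r$ for small $r$, we have $\psi^{-n}(\rho)=p^{-2n}\tilde\rho$ for large $n$, where $\tilde\rho$ is a strictly increasing function of $\rho$. Put $\mu=(1+1/p)\tilde\rho$. The coefficients of $e_n$ lie in $\OO_K$. So once $p^{-n}\mu$ is smaller than the valuation of a uniformizer, Lemma~\ref{order} shows that the least valuation of $e_n-1$ on $U_n\times V_n$ is
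\[
  (p^n+p^{n-1})\,p^{-2n}\tilde\rho=p^{-n}\mu.
\]
As $e_n-1$ vanishes at the origin, its image is the whole disc $v\ge p^{-n}\mu$. From the series for the logarithm, the least valuation of $p^n\log e_n$ is then $\min_{k\ge0}(p^{k-n}\mu+n-k)$. Therefore $M=p^{-\nu}$, where
\[
  \nu=\min_{j\in\mathbb{Z}}\,(p^j\mu-j).
\]
This is strictly increasing in $\mu$, and it equals $1/(p-1)$ when $\mu=1/(p-1)$, that is, when $\tilde\rho=\rho_0=p/(p^2-1)$. So $M=r_p$ at the value
\[
  \rho^\ast=\psi^n(p^{-2n}\rho_0)\qquad(n\text{ large}),
\]
and $M<r_p$ exactly when $\rho>\rho^\ast$.

To compute $\rho^\ast$, let $m\ge0$ be the least integer with $p^{2m}\delta\ge1/(p+1)$. All the iterates involved are at most $\rho_0<1$, so the term $1+r$ in $\psi(r)$ plays no role. For $r=p^{-2k}\rho_0$ with $k\ge1$, the inequality $p^2r\le\delta+pr$ says that $p^{2k-2}\delta\ge1/(p+1)$, so it holds exactly when $k>m$. Thus the first $n-m$ applications of $\psi$ multiply by $p^2$, and the last $m$ are given by $r\mapsto\delta+pr$. We get
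\[
  \rho^\ast=p^{-m}\rho_0+\frac{p^m-1}{p-1}\,\delta.
\]
Passing from the $k$th term of~\eqref{rhoE} to the next adds $p^k\delta-p^{-k}/(p+1)$. So the infimum is attained at this $m$, and $\rho^\ast=\rho_E$.

By Theorem~\ref{main}, no $\Sigma_c$ converges when $\rho\le\rho_E$. Now take $\rho=\rho_E$ and fix $n$ with $\epsilon_n<r_p$. By~\eqref{finite} and~\eqref{best}, some $c$ has $N_n\le r_p$. We may take this $c$ in $K$. Indeed, $\sigma_c(a)=\sigma_0(a)\exp(-c(\log a)^2/2)$, so~\eqref{twovar} gives
\begin{equation}\label{change}
  \Sigma_c(a,b)=\Sigma_0(a,b)\exp(c\log a\log b)
\end{equation}
and $\zeta_c=\zeta_0+c\log$. The Gauss norm of $\zeta_c$ on $V_n$ is least when $c$ cancels the coefficient of a monomial at which $\log$ attains its norm, and this value $c_0$ lies in $K$. So $N_{W_{c_0}}\le r_p$ at $\rho=\rho_E$. For $\rho>\rho_E$ the lattice $\Lambda$ is strictly smaller and the $V_n$ are smaller. Hence $N_{W_{c_0}}<r_p$, and $\Sigma_{c_0}$ converges.

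For any $\delta$ and $\rho>\rho_E$, it follows from~\eqref{change} that $\Sigma_c$ converges exactly when $\exp((c-c_0)\log a\log b)$ does. By Lemma~\ref{explemma} this is the second inequality. The last assertion follows from Corollary~\ref{onevar}. We only need to note that $(\sigma_c/t)^2$, when it converges, is a unit with constant term $1$ on a closed disc, so that it has an analytic square root for odd $p$.
\end{proof}

\section{Examples}

\begin{example}[Hyperelliptic curves]
Let $C$ be $y^2=q(x)$ with $q$ of degree $2g+1$, and let $x_0=\infty$. Take $\omega_i=x^{i-1}dx/2y$ and $\varphi_i=x^{i-1}$, and use the vector field $2y\,\partial/\partial x$ on $Y$. Here $X=2\Theta$. For $D=\sum(P_j)-g(\infty)$ with distinct $P_j$ and $[D]\notin\Theta$, Theorem~\ref{neron} reads
\[
  h(D,D)=\lambda([D])+2\sum_{j<k}\chi\bigl(x(P_j)-x(P_k)\bigr).
\]
This is the situation of~\cite{BKM} when $g=2$, and of~\cite{Kan26} in the unramified case. In Theorem~\ref{double}, take $z$ odd and the $\eta_i$ in the span of the forms $x^kdx/2y$ with $0\le k<2g$. Then
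\[
  \kappa_Q(P)=\frac{y(P)+y(Q)}{x(P)-x(Q)}\cdot\frac{dx(P)}{2y(P)}.
\]
With $w=x$ we get $\xi=da/a-dy/y$, which vanishes along our vector field. This recovers the formulas of~\cite{BB15,BBM16}.
\end{example}

\begin{example}[A supersingular family]
Let $p=5$ and let $E$ be $y^2=x^3+ax+1$ with $v(a)>0$. The Hasse invariant is $2a$, so $\delta=\min(1,v(a))$. By Theorem~\ref{elliptic}, the largest radius of convergence of a series $\sigma_c$ is $5^{-\rho_E}$, where
\[
  \rho_E=\begin{cases}
    5/24&\text{if }v(a)\ge1/6,\\
    1/24+v(a)&\text{if }1/150\le v(a)\le1/6,\\
    1/120+6v(a)&\text{if }1/3750\le v(a)\le1/150,
  \end{cases}
\]
and so on. As $E$ approaches the ordinary locus the radius tends to $1$, with $\rho_E$ of the order of $\sqrt{v(a)}$.
\end{example}

\end{document}
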